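\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\Dv}{\nabla_v}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\js}{\langle s\rangle}
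\newcommand{\jtau}{\langle\tau\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title{Sharp Green's Function Estimates and Optimal Pointwise Behavior of the One-Dimensional Vlasov-Maxwell-Boltzmann System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine the sharp pointwise behavior of the Green's function and of small solutions of the one-dimensional two-species Vlasov-Maxwell-Boltzmann system for hard spheres. The high-frequency waves of the Green's function concentrate in a layer of width $1/t$ around the light cone, where their field entries are a Dirac mass plus an explicit self-similar Bessel profile. This removes the logarithmic losses from the estimates of Li, Yang and Zhong and gives two-sided $L^q$ bounds. For the nonlinear system, under their assumptions, we replace their five non-integrable waves by explicit diffusion waves and an integrable remainder with exponent $\min\{\gamma,3/2\}$, where $\gamma>1$ is the spatial decay rate of the data. The electromagnetic field obeys the bounds of the heat equation, with no wave at the speed of sound or of light. The exponent is optimal for every $\gamma>1$: we compute the wake of size $t^{-3/2}$ which the magnetic pressure and the fluid waves leave in the sound cone.
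\end{abstract}

\tableofcontents

\section{Introduction}

A dilute plasma of two kinds of hard spheres with equal masses and opposite charges is described by the Vlasov-Maxwell-Boltzmann (VMB) system. With one space variable $x\in\R$ and velocity $v=(v_1,\bar v)\in\R\times\R^2$, it reads
\begin{equation}\label{VMB0}
\left\{\begin{aligned}
&\dt F_\pm+v_1\dx F_\pm\pm(E+v\times B)\cdot\Dv F_\pm=Q(F_\pm,F_++F_-),\\
&\dt E=\dx\bO B-\int(F_+-F_-)v\,dv,\qquad \dx E_1=\int(F_+-F_-)\,dv,\\
&\dt B=-\dx\bO E,\qquad B_1=0.
\end{aligned}\right.
\end{equation}
Here $\bO B=e_1\times B$, with $e_1,e_2,e_3$ the standard basis of $\R^3$, and
\[
Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\big(F(v')G(v_*')-F(v)G(v_*)\big)d\omega\,dv_*,
\]
where $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$.

Global solutions near a Maxwellian in three dimensions are due to Guo \cite{Guo} and Strain \cite{Strain}. Their decay was found by Duan and Strain \cite{DS}, and the spectrum of the linearized system was analyzed in \cite{LYZ16}. The pointwise theory of the Boltzmann equation began with Liu and Yu \cite{LY}. Li, Yang and Zhong \cite{LYZ} extended it to \eqref{VMB0} and discovered high-frequency waves of speed $\pm1$ in the Green's function; see \cite{LiangZhong} for the Euler-Maxwell system. For viscous conservation laws, pointwise convergence to diffusion waves was proved by Liu and Zeng \cite{LZ}, and the algebraic tails of the remainder were studied in \cite{BPW,Koike}. Chang, Wang and Wu \cite{CWW} recently proved estimates of this type for the Boltzmann equation with hard potentials, compactly supported data and no field. They also note that the nonlinear bound of \cite{LYZ} is not integrable in $x$. As far as we know, the estimates of \cite{LYZ} are still the best ones for \eqref{VMB0}. In this paper we replace both the linear and the nonlinear estimates by optimal ones.

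Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $\chi_0=\sqrt M$, $\chi_l=v_l\sqrt M$ for $l=1,2,3$, and $\chi_4=(|v|^2-3)\sqrt{M/6}$. Substituting $F_++F_-=M+\sqrt Mf_1$ and $F_+-F_-=\sqrt Mf_2$ gives
\begin{align}
&\dt f_1+v_1\dx f_1-Lf_1=S_1:=\cT f_2+\Gamma(f_1,f_1),\label{eq1}\\
&\dt f_2+v_1\dx f_2-L_1f_2-v\cdot E\chi_0=S_2:=\cT f_1+\Gamma(f_2,f_1),\label{eq2}\\
&\dt E=\dx\bO B-(f_2,v\chi_0),\quad \dt B=-\dx\bO E,\quad \dx E_1=(f_2,\chi_0),\quad B_1=0,\label{eq3}
\end{align}
where $(\cdot,\cdot)$ is the inner product of $L^2_v$ and
\begin{gather*}
\Gamma(f,g)=M^{-1/2}Q(\sqrt Mf,\sqrt Mg),\qquad \cT g=\tfrac12(v\cdot E)g-(E+v\times B)\cdot\Dv g,\\
Lg=\Gamma(g,\chi_0)+\Gamma(\chi_0,g),\qquad L_1g=\Gamma(g,\chi_0).
\end{gather*}
Let $w=(1+|v|^2)^{1/2}$. One has $L=K-\nu$ and $L_1=K_1-\nu$, where $\nu_0w\le\nu(v)\le\nu_1w$ and the derivatives of $\nu$ are bounded. Grad's formulas for the symmetric kernels $k,k_1$ of $K,K_1$, recalled in \cite[Section 1]{LYZ}, give
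\begin{equation}\label{kernel}
|k|+|k_1|\le\frac{Ce^{-|v-u|^2/16}}{|v-u|},\qquad |\Dv k|+|\Dv k_1|\le\frac{Cw(v)e^{-|v-u|^2/16}}{|v-u|^2}.
\end{equation}
Let $P_0$ be the orthogonal projection onto the span of $\chi_0,\dots,\chi_4$, let $P_1=I-P_0$, and let $P_rg=g-(g,\chi_0)\chi_0$. Then
\begin{equation}\label{coercive}
-(Lg,g)\ge c\|w^{1/2}P_1g\|^2,\qquad -(L_1g,g)\ge c\|w^{1/2}P_rg\|^2.
\end{equation}

The linearization of \eqref{eq1} has the generator $\bB=L-v_1\dx$. That of \eqref{eq2}--\eqref{eq3}, for $V=(f_2,E,B)$, has a generator with symbol
\[
\bA(\xi)(f,E,B)=\big((L_1-iv_1\xi)f+v\cdot E\chi_0,\ i\xi\bO B-(f,v\chi_0),\ -i\xi\bO E\big),
\]
acting on vectors which satisfy $B_1=0$ and Gauss's law $i\xi E_1=(f,\chi_0)$. As in \cite{LYZ}, the Green's function is $G(t,x)=\frac1{2\pi}\int e^{ix\xi}e^{t\bA(\xi)}d\xi$. Its blocks are denoted by $G^{ij}$, where the indices $1,2,3$ refer to $f,E,B$.

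\medskip\noindent\textbf{Notations.} We write $\jt=1+t$. The symbol $\|\cdot\|$ is the norm of $L^2_v$, of $L^2_v\times\mathbb C^3\times\mathbb C^3$, or of an operator between such spaces. We set $\|g\|_{\infty,k}=\sup_vw^k|g|$ and
\[
\|g\|_{H^N_k}=\sum_{\alpha+|\beta|\le N}\|w^k\dx^\alpha\partial_v^\beta g\|_{L^2_{x,v}}.
\]
For $U=(f_1,f_2,E,B)$, the norm $\|U\|_{H^N_k}$ also contains $\|(E,B)\|_{H^N_x}$. With $I_x=[x-1,x+1]$ we use the local norms
\[
|g|_j(x)=\|g\|_{H^j(I_x;L^2_v)},\qquad |g|_{j,k}(x)=\sup_vw^k\|g(\cdot,v)\|_{H^j(I_x)},
\]
and $|E|_j(x)=\|E\|_{H^j(I_x)}$. Note that $|g|_j\le C|g|_{j,2}$ and $\|g(x)\|_{\infty,k}\le C|g|_{1,k}(x)$. Convolutions are taken in $x$. Finally,
\[
\cc=\sqrt{5/3},\qquad \cS=\{-\cc,0,\cc\},\qquad d_\lambda(t,x)=(1+t+|x-\lambda t|^2)^{1/2}.
\]

To describe the waves on the light cone, put $\bP_\pm(f,E,B)=\frac12(0,\,E-E_1e_1\mp\bO B,\,B\pm\bO E)$ and
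\begin{equation}\label{kappa}
\kappa=\frac1{2\sqrt e}\Big(\sqrt{\frac\pi2}+i\int_0^1e^{s^2/2}ds\Big),\qquad
\mathcal B(s)=\frac4\pi\re\frac{\kappa\,\mathrm K_1(\varpi)}{\varpi},\quad\varpi=2\sqrt{-i\kappa s},
\end{equation}
for real $s\ne0$. Here $\mathrm K_1$ is the modified Bessel function and the square root is the principal one. The standard expansions of $\mathrm K_1$ give
\begin{equation}\label{Bas}
\mathcal B(s)=\frac{\re\kappa}\pi\ln|s|+O(1)\quad(s\to0),\qquad
\mathcal B(s)=\sqrt{\frac8\pi}\re\Big[\frac{\kappa e^{-\varpi}}{\varpi^{3/2}}(1+o(1))\Big]\quad(|s|\to\infty).
\end{equation}
Let $m_{ij}$ be the number of the indices $i,j$ which differ from $3$, and let $n_{ij}$ be half the number of those equal to $1$. Our first result concerns the Green's function.

\begin{thm}\label{thm1}
Let $W_{0,1}$ be the singular kinetic wave of \cite[Theorem 1.1]{LYZ}. There are $c,C,D_0>0$ such that
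\[
G=W_{0,1}+G_D+\cL_++\cL_-+G_R,\qquad \cL_\pm(t,x)=\delta(x\mp t)\bP_\pm+\Lambda_\pm(t,\pm x-t),
\]
where the diffusion wave $G_D$ and the remainder $G_R$ satisfy
\[
\|\dx^\alpha G_D^{ij}(t,x)\|\le C_\alpha\jt^{-\frac{1+\alpha+m_{ij}}2}e^{-\frac{x^2}{D_0\jt}},\qquad\|G_R(t,x)\|\le Ce^{-c(|x|+t)}.
\]
The light waves $\cL_\pm$ have the following properties.

(1) Let $\mathcal G(t,y)=\exp(-c\sqrt{\jt|y|}-c|y|)$. For $y\ne0$ and $i,j\in\{2,3\}$,
\begin{equation}\label{light1}
\left\{\begin{aligned}
&\|\Lambda^{11}_\pm(t,y)\|\le C\mathcal G(t,y),\\
&\|\Lambda^{1j}_\pm(t,y)\|+\|\Lambda^{i1}_\pm(t,y)\|\le C|y|^{-1/2}\mathcal G(t,y),\\
&\|\Lambda^{ij}_\pm(t,y)\|\le C\jt\ln\Big(2+\frac1{\jt|y|}\Big)\mathcal G(t,y).
\end{aligned}\right.
\end{equation}

(2) For $t>0$, $y\ne0$ and $i,j\in\{2,3\}$,
\begin{equation}\label{light2}
\big\|\Lambda^{ij}_\pm(t,y)-t\,\mathcal B(ty)\,\bP_\pm^{ij}\big\|\le Ce^{-c\sqrt{t|y|}}.
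\end{equation}

(3) Let $1\le i,j\le3$, $1\le q\le\infty$, and let $\alpha\ge0$ be an integer. Then
\begin{equation}\label{light3}
c_\alpha\jt^{-\alpha-n_{ij}}\le\|\cL_\pm^{ij}(t)*\|_{W^{\alpha,q}_x\to L^q_x}\le C_\alpha\jt^{-\alpha-n_{ij}},
\end{equation}
where the upper bound holds for all $t\ge0$ and the lower bound for large $t$.
\end{thm}

In \cite{LYZ} the light waves are split into a singular short wave, given by its Fourier transform, and a bounded hyperbolic wave. The second wave, and the first one for $|x\mp t|>1$, are bounded there by $\jt^{-n_{ij}}\ln^2(2+t)e^{-\nu_0|x\mp t|/2}$. The $L^1$ bounds carry the same logarithm. For the field entries these bounds grow in time. Theorem \ref{thm1} shows that at a fixed distance from the light cone the whole wave decays like $e^{-c\sqrt t}$, and that the logarithmic loss does not occur. By \eqref{Bas} and \eqref{light2}, the last line of \eqref{light1} cannot be improved except for the values of $c$ and $C$. The field entries have height of order $t$ inside the layer, so the constant in the pointwise bound for $|x\pm t|\le1$ in \cite[Lemma 3.4]{LYZ} must depend on $t$; we do not use that bound. The profile $\mathcal B$ is a kinetic analogue of Sommerfeld's precursor in a dielectric \cite{Brillouin}. Unlike that precursor it lives on both sides of the front, and it is damped by the particles with $v_1=\pm1$.

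For the nonlinear system we need the diffusion waves. The operator $P_0v_1P_0$ has the orthonormal eigenvectors
\[
\se_{\pm1}=\sqrt{\tfrac3{10}}\chi_0\pm\sqrt{\tfrac12}\chi_1+\sqrt{\tfrac15}\chi_4,\quad
\se_0=\sqrt{\tfrac25}\chi_0-\sqrt{\tfrac35}\chi_4,\quad\se_2=\chi_2,\quad\se_3=\chi_3,
\]
with eigenvalues $\lambda_{\pm1}=\pm\cc$ and $\lambda_0=\lambda_2=\lambda_3=0$. Set $\ell_i=L^{-1}P_1(v_1\se_i)$ and $A_i=-(\ell_i,v_1\se_i)>0$. For the magnetic field set $\lambda_B=0$ and $A_B=-1/(L_1^{-1}\chi_2,\chi_2)>0$. Define
\begin{gather}
\sh_i(t,x)=(4\pi A_i\jt)^{-1/2}e^{-(x-\lambda_it)^2/(4A_i\jt)},\qquad i\in\{-1,\dots,3,B\},\notag\\
Z=(E\times B)\cdot v\chi_0+\tfrac1{\sqrt6}(|E|^2+|B|^2)\chi_4,\qquad
\mathbf m_i=\int(f_1+Z,\se_i)\big|_{t=0}dx,\qquad\mathbf b=\int B_0\,dx.\label{Z}
\end{gather}
Let $\theta_i=\jt^{-1/2}\vartheta_i((x-\lambda_it)/\jt^{1/2})$ be the self-similar solution with mass $\mathbf m_i$ of
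\begin{equation}\label{burgers}
\dt\theta_i+\lambda_i\dx\theta_i+b_i\dx(\theta_i^2)=A_i\dx^2\theta_i,\qquad b_{\pm1}=\pm\tfrac{\sqrt2}3,\quad b_0=b_2=b_3=0,
\end{equation}
and put $\Theta=\sum_{i=-1}^3\theta_i\se_i$. Given $\gamma>1$ and $D>0$, we write
\[
p=\min\{\gamma,\tfrac32\},\qquad\Phi(t,x)=\jt^{-1/2}e^{-\frac{x^2}{D\jt}}+d_0(t,x)^{-\gamma},\qquad\Phi_\lambda(t,x)=\Phi(t,x-\lambda t).
\]

\begin{thm}\label{thm2}
Let $N\ge8$ and $1<\gamma\le N-5$. There are $C,D>0$ such that the following holds for all small $\delta_0>0$. Suppose that $U_0=(f_{1,0},f_{2,0},E_0,B_0)$ satisfies the two constraints in \eqref{eq3}, that $\|U_0\|_{H^N_3}\le\delta_0$, and that
\begin{equation}\label{data}
\|\dx^\alpha f_{j,0}(x)\|_{\infty,3}+\|\Dv f_{j,0}(x)\|_{\infty,3}+|\dx^\alpha(E_0,B_0)(x)|\le\delta_0(1+x^2)^{-\gamma/2},\quad\alpha\le3,\ j=1,2.
\end{equation}
Then \eqref{eq1}--\eqref{eq3} has a unique global solution, and
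\begin{align}
|B|&\le C\delta_0\Phi,\label{r1}\\
\|(f_2,\Dv f_2)\|_{\infty,3}+|E|+|\dx B|&\le C\delta_0\jt^{-1/2}\Phi,\label{r2}\\
\|f_1\|_{\infty,3}&\le C\delta_0\sum_{\lambda\in\cS}\big(\Phi_\lambda+d_\lambda^{-3/2}1_{\{|x|\le\cc t\}}\big),\label{r3}\\
\|(\dx f_1,P_1f_1,\Dv P_1f_1)\|_{\infty,3}&\le C\delta_0\sum_{\lambda\in\cS}\big(\jt^{-1/2}\Phi_\lambda+(1+t+|x|)^{-1/2}d_\lambda^{-1}\big).\label{r4}
\end{align}
Moreover, for every $\gamma'\in(1,2)$ with $\gamma'\le\gamma$,
\begin{equation}\label{r5}
\|(f_1-\Theta,\Dv(f_1-\Theta))\|_{\infty,3}\le C\delta_0\sum_{\lambda\in\cS}d_\lambda^{-p},\qquad|B-\mathbf b\,\sh_B|\le C_{\gamma'}\delta_0d_0^{-\gamma'}.
\end{equation}
\end{thm}

For $N=8$ the assumptions are those of \cite[Theorem 1.3]{LYZ}, where $\gamma$ may be lowered to $3$ if it is larger. That theorem bounds $f_1,\Dv f_1,B$ by $C\delta_0\sum_{\lambda\in\{0,\pm1,\pm\cc\}}d_\lambda^{-1}$. It bounds $f_2,\Dv f_2,E,\dx f_1,\dx B$ by $\jt^{-1/2}$ times the same sum. Theorem \ref{thm2} implies all these bounds. It removes the speeds $\pm1$ from every component and the speeds $\pm\cc$ from $(f_2,E,B)$. It also gives convergence of $f_1$ and $B$ to the diffusion waves in $L^q_x$ at the rate $\jt^{-(p-1/q)/2}$ for $1\le q\le\infty$.

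The last theorem identifies the remainder between the waves. Put $\mathbf n_\pm=\int\theta_{\pm1}(0,x)^2dx$ and
\[
\mathbf n_0=\frac1{\sqrt{8\pi}}\Big(\frac{|\mathbf b|^2}{\sqrt{A_B}}-\frac{2(\mathbf m_2^2+\mathbf m_3^2)}{\sqrt{A_2}}\Big).
\]

\begin{thm}\label{thm3}
For the solution of Theorem \ref{thm2} and $-1\le i\le3$, as $t\to\infty$,
\[
t^{3/2}\big(f_1(t,ty)-f_{1,0}(t(y-\lambda_i)),\se_i\big)\longrightarrow\psi_i(y)
\]
in the sense of distributions on $\R\setminus\cS$. Here $\psi_2=\psi_3=0$ and
\[
\psi_{\pm1}(y)=-\frac{\mathbf n_0}{12\sqrt{2\cc}}\,\frac{1_{\{0<\pm y<\cc\}}}{(\cc-|y|)^{3/2}},\qquad
\psi_0(y)=-\sum_\pm\frac{\mathbf n_\pm}{2\sqrt{6\cc}}\,\frac{1_{\{0<\pm y<\cc\}}}{|y|^{3/2}}.
\]
\end{thm}

Hence the exponent $p$ in \eqref{r5} is optimal for every $\gamma>1$. For $\gamma\le3/2$, take $f_{1,0}$ proportional to $(1+x^2)^{-\gamma/2}\chi_2$. For $\gamma>3/2$, take $f_{1,0}=f_{2,0}=0$, $E_0=0$ and $B_0\in C_c^\infty$ with $\mathbf b\ne0$. Then $\mathbf n_0>0$, so that $\liminf_{t\to\infty}t^{3/2}\sup_{x/t\in J}\|f_1(t,x)\|>0$ for every interval $J\subset(0,\cc)$.

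The condition $\gamma>1$ cannot be relaxed either. Suppose that \eqref{r1}--\eqref{r2} hold with $\gamma=1$, and let $\phi\in C_c^\infty$ equal $1$ near $0$. Integrating $\dt B=-\dx\bO E$ against $\phi(x/\sqrt T)$ over $[0,T]$ shows that $\int B_0\phi(x/\sqrt T)dx$ stays bounded as $T\to\infty$. This is false if $B_0$ is a nonzero multiple of $(1+x^2)^{-1/2}e_2$.

We now describe the proofs. In \cite{LYZ} the high-frequency eigenvalues are continued to a strip in $\xi$. We continue them to a sector and prove there that $\beta_+(\xi)=-i\xi-\kappa/\xi+O(\xi^{-2})$, without logarithms. On a ray in this sector the Fourier integrand is bounded by $e^{-c(|\xi||x-t|+t/|\xi|)}$, which leads to Theorem \ref{thm1}.

For the nonlinear system we work in local Sobolev norms, in which the singular kinetic wave is just an exponentially small operator. We treat \eqref{eq2}--\eqref{eq3} as a linear system for $(f_2,E,B)$. A light wave that has traveled for a short time does not change the weight $\Phi$, while one that has traveled for a long time is small by smoothness. Next, the momentum and energy of the field put the macroscopic part of the Lorentz force in divergence form; a part of this identity is used in \cite{LYZ}. We then adapt the integration by parts along transversal characteristics of Liu and Zeng \cite{LZ}. The splitting of space-time at a finite Mach number follows \cite{LY}, and the recovery of velocity weights follows Ukai \cite{Ukai}. From \cite{LYZ} we use the spectral decomposition and, for Theorem \ref{thm1} only, the construction of $W_{0,1}$.

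Section \ref{s2} contains the spectral analysis. Theorem \ref{thm1} is proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} expands the Green's function of the Boltzmann equation, and Section \ref{s6} proves Theorems \ref{thm2} and \ref{thm3}.

\section{Spectral analysis}\label{s2}

\subsection{Eigenvalues in low frequency and the semigroup}

Let $\bP_B(f,E,B)=(0,0,B)$. We start from the following known result.

\begin{lem}[{\cite{LYZ16}, \cite[Theorems 2.2, 2.5 and 2.6]{LYZ}}]\label{spec}
If $r_0>0$ is small enough and $r_1$ is large enough, there is $c>0$ such that, uniformly for real $\xi$ and on vectors satisfying Gauss's law,
\begin{equation}\label{semi}
e^{t\bA(\xi)}=e^{\eta(\xi)t}\cP_L(\xi)1_{\{|\xi|\le r_0\}}+\sum_\pm e^{\beta_\pm(\xi)t}\cP_\pm(\xi)1_{\{|\xi|\ge r_1\}}+O(e^{-ct})
\end{equation}
in operator norm. The eigenvalue $\eta(\xi)=-A_B\xi^2+O(\xi^4)$ and the projection $\cP_L(\xi)$ are analytic in the disc $|\xi|\le2r_0$, and $\cP_L(0)=\bP_B$. For $|\xi|\ge r_1$, the spectrum in a fixed half-plane $\re\beta>-c$ consists of two double eigenvalues $\beta_\pm=\mp i\xi+o(1)$, with spectral projections $\cP_\pm$ of rank two. The corresponding eigenvectors and adjoint eigenvectors all have $E_1=0$ and an $f$-component which is odd in $\bar v$.
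\end{lem}

Through the eigenvectors, the three projections are defined also on vectors that violate Gauss's law. They vanish on $(f,E_1e_1,0)$ if $f$ is even in $\bar v$. We denote the inverse Fourier transforms of the three explicit terms of \eqref{semi} by $G_L$, $G_+$ and $G_-$.

\subsection{Eigenvalues in high frequency}

Fix $\phi_0\in(0,\pi/6]$ with $\arg\kappa+\phi_0<\pi/2$, and set
\[
\Sigma=\{\xi\in\mathbb C:|\xi|\ge r_1,\ |\arg\xi|\le\phi_0\},\qquad\varrho=|\xi|,\qquad\zeta=v_1-1.
\]

\begin{lem}\label{res}
Let $r_1$ be large and $l\in\{2,3\}$. For $\xi\in\Sigma$ and $|z|\le\nu_0/4$, the equation $(z+i\zeta\xi-L_1)u_l=\chi_l$ has a solution which is analytic in $(z,\xi)$, odd in $v_l$ and even in the other component of $\bar v$. It satisfies
\begin{gather}
\|u_l(v_1,\cdot)\|_{L^2(\R^2)}\le\frac C{1+|\zeta|\varrho},\qquad c\varrho^{-1/2}\le\|u_l\|\le C\varrho^{-1/2},\label{u}\\
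\sigma(z,\xi):=\int u_l\chi_l\,dv=\frac{2\kappa}\xi+O(\varrho^{-2}).\label{sigma}
\end{gather}
The function $\sigma$ does not depend on $l$, and $\int u_l^2dv=O(\varrho^{-2})$ for $|z|\le\nu_0/8$.
\end{lem}

\begin{proof}
Set $R=(\nu(v)+z+i\zeta\xi)^{-1}$, $a=\nu(1,\bar v)+z$ and $R_*=(a+i\zeta\xi)^{-1}$. Since $|\arg\xi|\le\pi/6$, we have $|\nu+i\zeta\xi|\ge\frac12(\nu+|\zeta|\varrho)$. Hence
\[
|R|+|R_*|\le C(1+|\zeta|\varrho)^{-1}.
\]
Let $X_q=L^q_{v_1}(L^2_{\bar v})$ and $X=X_1\cap X_\infty$. Then $\|R\|_{X\to X_1}\le C\varrho^{-1}\ln\varrho$. By \eqref{kernel} and Young's inequality in $\bar v$, the operator $K_1$ maps $X_1$ to $X$. So for large $r_1$ we may define
\[
u_l=R\sum_{n\ge0}(K_1R)^n\chi_l=R(\chi_l+g),\qquad\|g\|_X\le C\varrho^{-1}\ln\varrho.
\]
This function solves the equation and has the stated analyticity and symmetries. It satisfies \eqref{u}, where the lower bound comes from the set $|\zeta|\le1/\varrho$. Furthermore,
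\begin{equation}\label{twoterms}
\sigma=\int R\chi_l^2\,dv+\int(R\chi_l)\,K_1(R\chi_l)\,dv+O(\varrho^{-3}\ln^3\varrho).
\end{equation}

Let $m$ be a Schwartz function of $v_1$. Its Cauchy transform $\mathcal Cm(s)=\int m(v_1)(v_1-s)^{-1}dv_1$ is bounded and Lipschitz in the upper half-plane. Since $\re(a/\xi)>0$,
\begin{equation}\label{cauchy}
\int R_*m\,dv_1=\frac1{i\xi}\,\mathcal Cm\Big(1+\frac{ia}\xi\Big).
\end{equation}
For a H\"older continuous $F$, write $F=F(1)+(F-F(1))$ and use $|R_*|\le C/(|\zeta|\varrho)$ on the second part. This gives, uniformly in $\bar v$,
\begin{equation}\label{holder}
\Big|\int R_*mF\,dv_1\Big|\le C\varrho^{-1}\|F\|_{C^{1/4}(\R)}.
\end{equation}
For $m=(2\pi)^{-1/2}e^{-v_1^2/2}$ one has $(\mathcal Cm)'=-1-s\,\mathcal Cm$ and $\mathcal Cm(i0)=i\sqrt{\pi/2}$. Therefore $\mathcal Cm(1+i0)=2i\kappa$, and \eqref{cauchy} yields $\int R_*\chi_l^2dv=2\kappa/\xi+O(\varrho^{-2})$.

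The function $b=(\nu(v)-\nu(1,\bar v))/\zeta$ is bounded and Lipschitz, and
\[
R-R_*=-b\zeta RR_*=\frac{ib}\xi(R-aRR_*).
\]
The first expression gives $\|(R-R_*)\chi_l\|_{X_1}\le C\varrho^{-2}\ln\varrho$. Together with \eqref{holder} this shows that $\int bR\chi_l^2dv=O(\varrho^{-1})$. Also $\int|aRR_*|\chi_l^2dv\le C\varrho^{-1}$. The second expression then gives $\int(R-R_*)\chi_l^2dv=O(\varrho^{-2})$. So the first term of \eqref{twoterms} equals $2\kappa/\xi+O(\varrho^{-2})$.

In the second term we may replace both factors $R$ by $R_*$, at the cost $O(\varrho^{-3}\ln^2\varrho)$. Fix $\bar v\ne\bar u$ and let $F(v_1,u_1)=e^{-(|v|^2+|u|^2)/8}k_1(v,u)$. By \eqref{kernel}, $\|F\|_{C^{1/2}(\R^2)}\le C|\bar v-\bar u|^{-3/2}$. This norm controls the norm of $C^{1/4}(\R;C^{1/4}(\R))$. Hence \eqref{holder}, with $m=e^{-v_1^2/8}$, can be applied first in $u_1$ and then in $v_1$. The term is at most
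\[
C\varrho^{-2}\iint|\bar v||\bar u|\,|\bar v-\bar u|^{-3/2}e^{-(|\bar v|^2+|\bar u|^2)/8}d\bar u\,d\bar v\le C\varrho^{-2}.
\]
This proves \eqref{sigma}. Finally, differentiating the equation in $z$ and integrating against $u_l$ gives $\int u_l^2dv=-\partial_z\sigma$. By \eqref{sigma} and Cauchy's estimate this is $O(\varrho^{-2})$.
\end{proof}

\begin{thm}\label{high}
For large $r_1$, the functions $\beta_+$ and $\cP_+$ extend analytically from $[r_1,\infty)$ to $\Sigma$. There $\beta_+=-i\xi+z(\xi)$ with
\begin{equation}\label{z}
z(\xi)=-\frac\kappa\xi+O(\varrho^{-2}),\qquad\re z(\xi)\le-\frac c\varrho.
\end{equation}
Moreover $c\varrho^{-n_{ij}}\le\|\cP_+^{ij}\|\le C\varrho^{-n_{ij}}$ for all $i,j$, and $\cP_+^{ij}=\bP_+^{ij}+O(\varrho^{-2})$ for $i,j\in\{2,3\}$. The block $\cP^{11}_+$ is a bounded scalar multiple of $g\mapsto\sum_lu_l\int u_lg\,dv$.
\end{thm}

\begin{proof}
Let $\beta=-i\xi+z$ and $\varphi_l=(u_l,e_l,-i\xi\beta^{-1}\bO e_l)$. This vector satisfies Gauss's law. The equation $\bA(\xi)\varphi_l=\beta\varphi_l$ is equivalent to $\beta^2+\beta\sigma+\xi^2=0$, that is, to
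\[
z+\sigma(z,\xi)\frac{z-i\xi}{z-2i\xi}=0.
\]
By \eqref{sigma} and Rouch\'e's theorem there is exactly one root in $|z|<\nu_0/8$. It is analytic in $\xi$ and equals $-\kappa/\xi+O(\varrho^{-2})$. The choice of $\phi_0$ gives the bound on its real part. For real $\xi$, Lemma \ref{spec} shows that $\beta=\beta_+$ and that $\varphi_2,\varphi_3$ span the range of $\cP_+$.

The operator $\bA(\xi)$ is symmetric for the bilinear form $[V,V']=-\int ff'dv+E\cdot E'+B\cdot B'$, and $[\varphi_2,\varphi_3]=0$. Hence
\[
\cP_+V=\sum_{l=2,3}\frac{[V,\varphi_l]}{[\varphi_l,\varphi_l]}\varphi_l.
\]
Here $-i\xi/\beta=1+O(\varrho^{-2})$, and $[\varphi_l,\varphi_l]=2+O(\varrho^{-2})$ by Lemma \ref{res}. The remaining assertions follow from this formula and \eqref{u}.
\end{proof}

\section{Green's function: fluid part}\label{s3}

For a large constant $D_0$, let $\sg^\lambda_t(x)=\jt^{-1/2}e^{-(x-\lambda t)^2/(D_0\jt)}$. We call an operator-valued function $\cK$ a \emph{diffusive kernel of speed $\lambda$} if $\|\dx^\alpha\cK(t,x)\|\le C_\alpha\jt^{-\alpha/2}\sg^\lambda_t(x)$ for every $\alpha\ge0$. For such a kernel and all $j$,
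\begin{equation}\label{diffloc}
|\dx^\alpha\cK(t)*g|_j\le C\jt^{-\alpha/2}\sg_t^\lambda*|g|_0.
\end{equation}
The next lemma is the usual contour shift of \cite{LY}.

\begin{lem}\label{low}
Let $m(t,\xi)$ be analytic for $|\xi|\le2r_0$, with
\[
\|m(t,\xi)\|\le C\exp\big(\lambda t\im\xi-c_1t(\re\xi)^2+C_1t(\im\xi)^2\big).
\]
If $D_0$ is large, there is a diffusive kernel $\cK$ of speed $\lambda$ such that $\cK-\frac1{2\pi}\int_{-r_0}^{r_0}e^{ix\xi}m\,d\xi$ and each of its $x$-derivatives are $O(e^{-ct})$, uniformly in $x$.
\end{lem}

\begin{proof}
Put $y=x-\lambda t$. Move the segment to the height $\im\xi=b\operatorname{sgn}(y)\min\{|y|/\jt,1\}$, where $0<b\le r_0$, $2C_1b\le1$ and $2C_1b^2\le c_1r_0^2$. The vertical sides contribute $O(e^{-ct})$. The contribution of the horizontal side to the $\alpha$-th derivative is at most
\[
C_\alpha\jt^{-(1+\alpha)/2}\exp\big(-\tfrac b4\min\{y^2/\jt,|y|\}\big).
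\]
Define $\cK$ as the integral times a smooth function of $y/\jt$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. On this support, $e^{-ct}\le C_\alpha\jt^{-\alpha/2}\sg_t^\lambda$.
\end{proof}

For small $r_0$ the lemma applies, with $\lambda=0$, to $(i\xi)^{-1}(e^{\eta t}\cP_L-e^{-A_B\xi^2\jt}\bP_B)$. Since $\cP_L^2=\cP_L$ and $\cP_L(0)=\bP_B$, the blocks $\cP_L^{ij}$ with $i,j\in\{1,2\}$ are $O(\xi^2)$. For these blocks we may divide by $i\xi$ once more. The part of $\sh_B$ with frequencies $|\xi|\ge r_0$ is $O(e^{-ct})$. Therefore
\begin{equation}\label{GD}
G_L=G_D+O(e^{-ct}),\qquad G_D:=\sh_B\bP_B+\dx\cK_0.
\end{equation}
Here $\cK_0$ is a diffusive kernel of speed $0$ which annihilates $(\chi_1,0,0)$. Its blocks with $i,j\in\{1,2\}$ are $x$-derivatives of diffusive kernels. In particular $G_D$ satisfies the bounds in Theorem \ref{thm1}.

\begin{lem}\label{lightlem}
There are functions $\Lambda_\pm$ satisfying \eqref{light1} and \eqref{light2} such that $G_\pm-\cL_\pm$ is a function of size $O(e^{-ct})$, uniformly in $x$.
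\end{lem}

\begin{proof}
The reflection $(x,v_1,E_1,B)\mapsto-(x,v_1,E_1,B)$ preserves the linearized system and exchanges $G_+$ with $G_-$. So we consider only $G_+$. The system is real, and thus, with $y=x-t$,
\[
G_+=\frac1\pi\re\int_{r_1}^\infty e^{i\xi y+z(\xi)t}\cP_+(\xi)\,d\xi
\]
as a distribution. For $y\ne0$ let $\phi=\phi_0\operatorname{sgn}y$. We deform the path into the arc from $r_1$ to $r_1e^{i\phi}$, followed by the ray $\Gamma_y=\{\varrho e^{i\phi}:\varrho\ge r_1\}$. To justify this, divide the integrand by $(i\xi)^2$, apply Cauchy's theorem, and differentiate twice in $y$. Let $\mathcal A(t,y)$ be the contribution of the arc and $\Lambda_+(t,y)$ that of the ray. By \eqref{z}, $\|\mathcal A\|\le Ce^{-ct}/(1+|y|)$.

On the ray, $|e^{i\xi y+zt}|\le Ce^{-3c(\varrho|y|+\jt/\varrho)}$ for some $c>0$. Since $\varrho|y|+\jt/\varrho\ge2\sqrt{\jt|y|}$ and $\varrho\ge1$,
\begin{equation}\label{ray}
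|e^{i\xi y+zt}|\le C\mathcal G(t,y)\,e^{-c\varrho|y|}.
\end{equation}
Together with $\|\cP_+^{ij}\|\le C\varrho^{-n_{ij}}$, this gives the second line of \eqref{light1}. It also gives the third line when $\jt|y|\ge1$. For the first line we use \eqref{u} and Hilbert's inequality in the variable $1/\varrho$:
\[
\int_{\Gamma_y}\Big|\int u_lg\,dv\Big|^2|d\xi|\le C\int_0^\infty\Big(\int_\R\frac{\|g(1+\zeta,\cdot)\|_{L^2(\R^2)}}{1+|\zeta|\varrho}d\zeta\Big)^2d\varrho\le C\|g\|^2.
\]
By \eqref{ray} and the Cauchy-Schwarz inequality, $|(\Lambda_+^{11}g,g')|\le C\mathcal G\|g\|\|g'\|$.

Now let $i,j\in\{2,3\}$. By Theorem \ref{high}, on the ray,
\[
\big\|e^{i\xi y}\big(e^{zt}\cP_+^{ij}-e^{-\kappa t/\xi}\bP_+^{ij}\big)\big\|\le C\mathcal G(t,y)\,\jt\varrho^{-2}e^{-c\jt/\varrho}.
\]
The integral of the right side in $\varrho$ is at most $C\mathcal G$. The integral of $e^{i\xi y-\kappa t/\xi}$ over the segment from $0$ to $r_1e^{i\phi}$ is $O(e^{-c\sqrt{t|y|}})$. For $\re a,\re b>0$ we have the classical formula
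\[
\int_0^\infty e^{-a\varrho-b/\varrho}d\varrho=\frac{2b\,\mathrm K_1(2\sqrt{ab})}{\sqrt{ab}}.
\]
With $a=-iye^{i\phi}$ and $b=\kappa te^{-i\phi}$ it gives
\[
\frac1\pi\re\int_0^{\infty e^{i\phi}}e^{i\xi y-\kappa t/\xi}d\xi=t\,\mathcal B(ty).
\]
This proves \eqref{light2}. The third line of \eqref{light1} for $\jt|y|\le1$ follows from \eqref{light2} and \eqref{Bas}.

It remains to identify $G_+-\Lambda_+-\mathcal A$. This distribution is supported at $y=0$, so its Fourier transform in $y$ is a polynomial. At a real frequency $\xi'\ne\pm r_1$, the transform of $\mathcal A$ is a sum of four Cauchy integrals over arcs of the circle $|\xi|=r_1$, with densities $O(e^{-ct})$. Hence
\begin{equation}\label{arc}
\|\partial^\alpha_{\xi'}\hat{\mathcal A}(t,\xi')\|\le C_\alpha e^{-ct}/(1+|\xi'|)\qquad\text{if }\big||\xi'|-r_1\big|\ge r_1/2.
\end{equation}
As $\xi'\to+\infty$, the transform of $G_+$ tends to $\bP_+$, and that of the integrable function $\Lambda_+$ tends to $0$. So the polynomial is the constant $\bP_+$.
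\end{proof}

\begin{lem}\label{lightconv}
The estimate \eqref{light3} holds. Moreover, for all integers $l,\alpha\ge0$,
\begin{equation}\label{lightloc}
|\cL^{ij}_\pm(t)*g|_l(x)\le C\jt^{-\alpha-n_{ij}}\int e^{-c|x\mp t-y|}|g|_{l+\alpha}(y)\,dy.
\end{equation}
\end{lem}

\begin{proof}
Let $\mu_t=\delta(y)\bP_++\Lambda_+(t,y)\,dy$, so that $\cL_+(t)*g=\int\mu_t(dy)g(x-t-y)$. By \eqref{light1}, for a small $c>0$,
\[
\int|y|^\alpha e^{c|y|}\|\mu_t^{ij}\|(dy)\le C_\alpha\jt^{-\alpha-n_{ij}}.
\]
Near $\xi'=0$ we have $\hat\mu_t=-\hat{\mathcal A}$. So by \eqref{arc} every moment $\int y^a\mu_t(dy)$ is $O(e^{-ct})$. Expand $g(x-t-y)$ in $y$ by Taylor's formula, with an integral remainder of order $\alpha$. Minkowski's inequality then gives \eqref{lightloc} and the upper bound in \eqref{light3}.

At the frequency $\xi'=t\ge2r_1$, we have $\hat\mu_t(t)=e^{z(t)t}\cP_+(t)+O(e^{-ct})$ and $z(t)t\to-\kappa$. Thus $\|\hat\mu_t^{ij}(t)\|\ge ct^{-n_{ij}}$ for large $t$. The lower bound follows by testing on $e^{itx}\phi(x/n)g_0$, with $\phi\in C_c^\infty$ and $g_0$ independent of $x$, and letting $n\to\infty$.
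\end{proof}

\section{Green's function: kinetic part}\label{s4}

The wave $W_{0,1}$ is a finite sum of Picard iterates which decays exponentially in time. We need only the following two facts about it.

\begin{lem}[{\cite{LYZ}}]\label{kin}
There are $c,C>0$ such that
\begin{align*}
\|(G-W_{0,1}-G_L-G_+-G_-)(t,x)\|&\le Ce^{-ct}&&\text{for all }x,\\
\|(G-W_{0,1})(t,x)\|&\le Ce^{-c(|x|+t)}&&\text{for }|x|\ge2t+2.
\end{align*}
\end{lem}

The first bound combines Lemmas 3.1 and 4.6 of \cite{LYZ}. It does not depend on the choice of $r_0$ and $r_1$, because a change of these numbers adds the integral of an exponentially decaying symbol over a bounded set. The second bound combines Theorem 1.1 of \cite{LYZ} with the case $|x\pm t|>1$ of Lemma 3.4 there.

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Set $G_R=G-W_{0,1}-G_D-\cL_+-\cL_-$. By \eqref{GD} and Lemmas \ref{lightlem} and \ref{kin}, $G_R=O(e^{-ct})$. This is the required bound for $|x|\le2t+2$. For $|x|\ge2t+2$, each of $G-W_{0,1}$, $G_D$ and $\cL_\pm$ is $O(e^{-c(|x|+t)})$. Parts (1)--(3) are Lemmas \ref{lightlem} and \ref{lightconv}.
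\end{proof}

For the nonlinear problem a coarser description of the kinetic part is enough. We call a family $\cE(t)$ of translation invariant operators on $L^2$ \emph{negligible} if $\|1_{I_x}\cE(t)1_{I_y}\|_{L^2\to L^2}\le Ce^{-c(t+|x-y|)}$. Since $g=\frac12\int1_{I_y}g\,dy$, this implies
\begin{equation}\label{negl}
|\cE(t)g|_j(x)\le C\int e^{-c(t+|x-y|)}|g|_j(y)\,dy.
\end{equation}
We write $\equiv$ for equality up to a negligible operator, and we identify a kernel with its convolution operator.

Multiplication by $1_{I_y}$ does not preserve Gauss's law. We therefore let $\mathbb G(t)$ be the operator with symbol $e^{t\bA(\xi)}(I-\Pi(\xi))$, where
\[
\Pi(\xi)(f,E,B)=\frac{(f,\chi_0)-i\xi E_1}{1+\xi^2}(\chi_0,i\xi e_1,0).
\]
The operator $I-\Pi$ projects onto the vectors satisfying Gauss's law. On such data $\mathbb G(t)$ is the solution operator.

\begin{lem}\label{GV}
We have $\mathbb G(t)\equiv\sh_B\bP_B+\dx\cK_0+\cL_++\cL_-$.
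\end{lem}

\begin{proof}
The projections of Lemma \ref{spec} vanish on the range of $\Pi$. By \eqref{semi}, \eqref{GD} and Lemma \ref{lightlem}, the difference of the two sides is an operator of norm $O(e^{-ct})$ on $L^2$ plus a kernel of size $O(e^{-ct})$. This is enough for $|x-y|\le C_2\jt$, with any fixed $C_2$.

Let $b=\frac12\min\{\nu_0,1\}$. For $|\im\xi|\le b$, the symbol $\Pi$ is analytic and bounded, and $\re(\bA(\xi)V,V)\le C\|V\|^2$ because $b|v_1|\le\nu$. By Plancherel's theorem, $\mathbb G(t)$ has norm at most $Ce^{Ct}$ on $L^2(e^{\pm2bx}dx)$. Thus
\begin{equation}\label{crude}
\|1_{I_x}\mathbb G(t)1_{I_y}\|_{L^2\to L^2}\le Ce^{Ct-b|x-y|}.
\end{equation}
If $C_2$ is large, each term of the identity therefore satisfies the required bound for $|x-y|\ge C_2\jt$.
\end{proof}

\section{Green's function of Boltzmann equation}\label{s5}

We recall the spectral decomposition of $\bB(\xi)=L-iv_1\xi$ from \cite{EP,Ukai,LY}; see also \cite[Theorems 5.1 and 5.2]{LYZ}. For small $r_0$ and real $\xi$,
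\[
e^{t\bB(\xi)}=\sum_{j=-1}^3e^{\eta_j(\xi)t}\varphi_j(\xi)\otimes\varphi_j(\xi)1_{\{|\xi|\le r_0\}}+O(e^{-ct}),
\]
where $(f\otimes g)h=f\int gh\,dv$. The functions $\eta_j,\varphi_j$ are analytic near $0$, with
\[
\eta_j=-i\lambda_j\xi-A_j\xi^2+O(\xi^3),\qquad\varphi_j=\se_j+O(\xi),\qquad P_1\varphi_j=i\xi\ell_j+O(\xi^2).
\]

\begin{lem}\label{GB}
There are $\cK_1,\cK_2$, each a sum of diffusive kernels with speeds in $\cS$, such that
\[
e^{t\bB}\equiv\sum_j\sh_j\,\se_j\otimes\se_j+\dx\cK_1,\qquad e^{t\bB}P_1\equiv\sum_j\dx\sh_j\,\se_j\otimes\ell_j+\dx^2\cK_2.
\]
\end{lem}

\begin{proof}
We have $\hat\sh_j=e^{-i\lambda_j\xi t-A_j\xi^2\jt}$. For small $r_0$, the difference $e^{\eta_jt}-\hat\sh_j$ is bounded by $|\xi|^2+t|\xi|^3$ times an exponential of the form in Lemma \ref{low}. So that lemma applies, with $\lambda=\lambda_j$, to
\[
(i\xi)^{-1}\big(e^{\eta_jt}\varphi_j\otimes\varphi_j-\hat\sh_j\,\se_j\otimes\se_j\big),\qquad
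(i\xi)^{-2}\big(e^{\eta_jt}\varphi_j\otimes P_1\varphi_j-i\xi\hat\sh_j\,\se_j\otimes\ell_j\big).
\]
The bound \eqref{crude} holds for $e^{t\bB}$ with the same proof. We conclude as in Lemma \ref{GV}.
\end{proof}

\section{The nonlinear system}\label{s6}

Throughout this section $\epsilon=1/(10N)$, and $\tau=t-s$ in time integrals. By the Hopf-Cole formula we may enlarge $D_0$ so that $|\dx^\alpha\theta_i|\le C\delta_0\jt^{-\alpha/2}\sg_t^{\lambda_i}$ for $\alpha=0,1$. We also take it so large that each $\sh_i$ is a diffusive kernel, and we set $D=8D_0$.

\subsection{Energy estimate}

Let $\cX_n=\sum_{\alpha\le n}\|\dx^\alpha U\|^2_{L^2}$ be the energy without velocity weights or velocity derivatives. We allow the highest norm to grow slowly.

\begin{lem}\label{energy}
Let $U$ solve \eqref{eq1}--\eqref{eq3} on $[0,T]$ with $\|U_0\|_{H^N_3}\le\delta_0\le A$. Assume that
\begin{gather*}
\|U\|_{H^N_3}\le A\jt^\epsilon,\qquad\cX_2\le A^2\jt^{-1/2},\qquad\|(f_1,\Dv f_1)\|_{\infty,3}\le A\jt^{-1/2},\\
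\|(f_2,\Dv f_2)\|_{\infty,3}+|E|+|\dx(E,B)|\le A\jt^{-1}.
\end{gather*}
If $A$ is small, then $\|U\|_{H^N_3}\le C\delta_0\jt^\epsilon$ and $\|U\|_{H^{N-1}_3}\le CA$ on $[0,T]$.
\end{lem}

\begin{proof}
The Cauchy-Schwarz inequality and the change of variables $(v,v_*)\mapsto(v',v_*')$ give
\begin{equation}\label{gammaL2}
\|w^{k-1}\Gamma(f,g)\|\le C(\|w^kf\|\|g\|+\|f\|\|w^kg\|),\qquad k\ge0.
\end{equation}
The same holds for the operators which arise when $v$-derivatives fall on the Maxwellian in $\Gamma$.

Apply $\dx^\alpha$, $\alpha\le N$, to the system and take the inner product with $\dx^\alpha U$. The linear terms give the dissipation \eqref{coercive}. The nonlinear terms are of three kinds.

(a) The terms in which no derivative falls on the field add up to $\int((v\cdot E)\dx^\alpha f_1,\dx^\alpha f_2)dx$. This is at most $CA\jt^{-1}\|U\|_{H^N_3}^2$.

(b) By Moser's commutator inequality, $\|[\dx^\alpha,\cT]f_2\|_{L^2}\le CA\jt^{-1}\|U\|_{H^N_3}$.

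(c) By Moser's inequalities and \eqref{gammaL2}, the products of $w^{-1/2}$ with $[\dx^\alpha,\cT]f_1$, $\dx^\alpha\Gamma(f_2,f_1)$ and $\dx^\alpha\Gamma(f_1,f_1)$ have $L^2$ norm at most $CA\jt^{-1/2}\|U\|_{H^N_3}$. The first two terms lie in the range of $P_r$ and the third in the range of $P_1$. So all three are paired with the dissipation.

It follows that
\begin{equation}\label{en1}
\frac d{dt}\cX_N\le CA\jt^{-1}\|U\|^2_{H^N_3}.
\end{equation}

For the weighted norms we use the standard inequality \cite{Guo,DS}
\[
-\sum_{|\beta|=m}(w^6\partial_v^\beta Lg,\partial_v^\beta g)\ge c\sum_{|\beta|=m}\|w^{7/2}\partial_v^\beta g\|^2-C\sum_{|\beta|<m}\|w^{7/2}\partial_v^\beta g\|^2-C\|g\|^2,
\]
which also holds for $L_1$. For $n\in\{2,N\}$ and a small fixed $\eta>0$, put
\[
\cW_n=\sum_{\alpha+|\beta|\le n}\eta^{|\beta|}\|w^3\dx^\alpha\partial_v^\beta(f_1,f_2)\|_{L^2}^2.
\]
Define $\cW_n^\nu$ in the same way with $w^{7/2}$. The factors $\eta^{|\beta|}$ absorb the lower-order terms and the commutators with $v_1\dx$. So the linear terms contribute at most $-c\cW_n^\nu+C\cX_n$ to $\frac d{dt}\cW_n$.

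Among the nonlinear terms, those with $n+1$ derivatives cancel after an integration by parts in $v$, up to $CA\cW_n^\nu$. By \eqref{gammaL2}, each of the others is bounded by $(\cW_n^\nu)^{1/2}$ times the $L^2_x$ norm of a product of two factors. One factor is unweighted and carries $a\le n$ derivatives. The other has the weight $w^{7/2}$ and carries at most $\min\{n,n+1-a\}$ derivatives. By interpolation,
\[
\|U\|_{H^{N-1}_0}\le C\|U\|_{L^2}^{1/N}\|U\|_{H^N_0}^{1-1/N}\le CA.
\]
Put the first factor in $L^\infty_x$ if $a\le N-2$, and the second one otherwise. The product is then at most $CA(\cW_n^\nu)^{1/2}$ if $a<N$, and at most $C\|U\|_{H^N_0}(\cW_2^\nu)^{1/2}$ if $a=N$. Hence
\begin{equation}\label{en2}
\frac d{dt}\cW_2+c\cW_2^\nu\le C\cX_2,\qquad\frac d{dt}\cW_N+c\cW_N^\nu\le C\cX_N+C\cW_2^\nu(\cX_N+\cW_N).
\end{equation}
The first inequality gives $\cW_2\le CA^2\jt^{-1/2}$ and $\int_s^t\cW_2^\nu\le CA^2(1+t-s)$. Gronwall's lemma applied to the second then gives $\cW_N(t)\le C\delta_0^2+C\sup_{s\le t}\cX_N(s)$. Inserting this into \eqref{en1}, we obtain $\|U\|^2_{H^N_3}\le C\delta_0^2\jt^{CA}$. The bound in $H^{N-1}_3$ follows by interpolation with the decay of $\cW_2$.
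\end{proof}

\subsection{The pointwise estimate}

Besides $\Phi$ we use the following weights, in which the sums run over $\mu\in\cS$:
\begin{gather*}
\Omega=\sum d_\mu^{-1},\qquad\cD=\jt^{-1/2}\sum\Phi_\mu+(1+t+|x|)^{-1/2}\Omega,\\
\cR=\sum d_\mu^{-p},\qquad\cR_\lambda=\min\{\cR,d_\lambda^{1/2-p}\}.
\end{gather*}
For $\lambda,\mu\in\cS$ we have $c(1+t+|x|)^{1/2}\le d_\lambda\le C(1+t+|x|)$ and $d_\lambda\le C\jt^{1/2}d_\mu$. It follows that
\begin{equation}\label{elem}
\begin{gathered}
\Phi_\lambda\le Cd_\lambda^{-1},\qquad\Omega^2\le C\cD\le C\jt^{-1/2}\Omega,\qquad\cR^2\le C\jt^{1-p}\Omega^2,\\
\cD+d_\lambda^{-p}+d_\lambda^{1/2-p}d_\mu^{-1/2}\le C\cR_\lambda.
\end{gathered}
\end{equation}
If $\lambda\ne\mu$, then $d_\lambda d_\mu\ge c\jt^{3/2}$, and so
\begin{equation}\label{cross}
\jt^{-1/2}e^{-\frac{(x-\mu t)^2}{D\jt}}d_\lambda^{1/2-p}\le C\jt^{1-p}d_\mu^{-2}.
\end{equation}

\begin{lem}\label{weights}
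(i) For all $s,t\ge0$ and $x,y\in\R$,
\[
\Phi(s,y)\le C\Phi(t,x)\Big(1+\frac{|t-s|+|x-y|}{d_0(t,x)^{1-\epsilon}}\Big)^{2\gamma/\epsilon}.
\]

(ii) Let $s\le t$, $0\le g\le\js^{-1/2}$ and $\int g\le1$. If the distance from $x-\lambda\tau$ to the support of $g$ is at least $\Delta$, then $\sg_\tau^\lambda*g(x)\le C\jt^{-1/2}e^{-\Delta^2/(2D_0\jt)}$.

(iii) For $s\le t$ and $a>1$,
\[
\sg^0_\tau*d_0^{-a}(s)\le C\js^{\frac{1-a}2}\jt^{-1/2}e^{-\frac{x^2}{D\jt}}+Cd_0^{-a}(t),\qquad\sg_\tau^0*\Phi(s)\le C\Phi(t).
\]

(iv) If $|g|\le(1+|x|)^{-a}$ with $1<a<2$, then $|\sh_i(t)*g-\sh_i(t)\int g|\le Cd_{\lambda_i}^{-a}$.
\end{lem}

\begin{proof}
(i) Let $d=d_0(t,x)$ and $\Delta=|t-s|+|x-y|$. If $\Delta\ge\frac12d^{1-\epsilon/2}$, use $\Phi(s,y)\le2\le2d^\gamma\Phi(t,x)$. Otherwise $|d_0(s,y)-d|\le\Delta\le d/2$, which takes care of the algebraic term. The Gaussian term is a constant multiple of $\js^{-1/2}e^{-d_0(s,y)^2/(D\js)}$. It is $O(d^{-\gamma})$ if $\js\le d^{2-\epsilon/2}$. In the remaining case, $|\jt/\js-1|\le1/(2d)$ and $d_0(s,y)^2/\js=d^2/\jt+O(1)$.

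(ii) Take half of the exponential out of the integral. What is left is at most $C\min\{\jtau^{-1/2},\js^{-1/2}\}$.

(iii) For $x^2\le\jt$, apply (ii) with $\Delta=0$ to $g=c\js^{(a-1)/2}d_0^{-a}(s)$. For $x^2>\jt$, apply it with $\Delta=|x|/2$ to the part of $g$ in $|y|\le|x|/2$. The region $|y|\ge|x|/2$ contributes at most $C|x|^{-a}$. This proves the first bound. The convolution of $\sg^0_\tau$ with the Gaussian part of $\Phi(s)$ is at most $C\Phi(t+1)$, so the second bound follows from the first one and (i).

(iv) We may assume $\lambda_i=0$. Write the difference as $\int(\sh_i(t,x-y)-\sh_i(t,x))g(y)dy$. For $|y|\le d/2$ the first factor is $O(|y|d^{-2})$. For $|y|\ge d/2$ we estimate the two terms separately, using $\sh_i(t,x)\le C/d$.
\end{proof}

We call a weight $\Psi$ \emph{tempered} if $\Psi(s,y)\le C\Psi(t,x)(1+|t-s|+|x-y|)^C$. All the weights above are tempered. By \eqref{negl}, if $\cE$ is negligible, $\Psi$ is tempered and $|g|_j\le\Psi$, then
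\begin{equation}\label{negl2}
|\cE(t)g(0)|_j+\int_0^t|\cE(\tau)g(s)|_j\,ds\le C\Psi.
\end{equation}

\begin{lem}\label{ukai}
Let $\Psi$ be tempered, and let $\dt g+v_1\dx g+\nu g=K_*g+S$ on $[0,T]$, with $K_*\in\{K,K_1,0\}$. Suppose that $|g(0)|_{j,3}\le\Psi(0)$ and $|S|_{j,2}\le\Psi$. If $K_*\ne0$, suppose also that $|g|_j\le\Psi$. Then $|g|_{j,3}\le C\Psi$. The same holds with the pointwise norms $\|\cdot\|_{\infty,k}$ and $\|\cdot\|$.
\end{lem}

\begin{proof}
Since $\nu\ge\nu_0w$, we have
\[
e^{-\nu t}\Psi(0,x-v_1t)\le C\Psi(t,x),\qquad\int_0^te^{-\nu\tau}\Psi(s,x-v_1\tau)ds\le\frac C{w}\Psi(t,x).
\]
By \eqref{kernel}, $|K_*g|_{j,0}\le C|g|_j$ and $|K_*g|_{j,k}\le C|g|_{j,k}$. Integration along characteristics now gives $|g|_{j,k}\le C\Psi$ successively for $k=1,2,3$.
\end{proof}

All interactions between waves reduce to the following lemma.

\begin{lem}\label{coupling}
Let $\lambda,\mu\in\cS$ and $\varsigma(s)=(\jt+|x-\lambda\tau-\mu s|^2)^{1/2}$. Then
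\begin{equation}\label{poisson}
\sg^\lambda_\tau*d_\mu^{-2}(s)\le C\js^{-1/2}\jt^{1/2}\varsigma(s)^{-2}.
\end{equation}
For $a\in\{0,\frac12\}$, $b\ge0$ and $0\le s_1\le s_2\le t$,
\[
\int_{s_1}^{s_2}\jtau^{-a}\js^{\frac12-b}\,\sg^\lambda_\tau*d_\mu^{-2}(s)\,ds\le\frac{C\jt^{1/2}}{d_\lambda^2}\int_{s_1}^{s_2}\jtau^{-a}\js^{-b}ds+Cd_\lambda^{-b}d_\mu^{-a}1_{\{|x|\le Ct\}}.
\]
The last term can be omitted if $\lambda=\mu$ or $s_2\le\sqrt t$.
\end{lem}

\begin{proof}
We have $\sg^\lambda_\tau\le C\jtau^{1/2}d_\lambda^{-2}(\tau)$, so \eqref{poisson} follows from the semigroup property of the Poisson kernel. Note that $\varsigma(0)=d_\lambda$, $\varsigma(t)=d_\mu$ and $|\varsigma'|\le3$. If $\lambda=\mu$, or $s\le\sqrt t$, or $s\le d_\lambda/6$, then $\varsigma\ge cd_\lambda$, and we obtain the first term.

The remaining range of $s$ is empty unless $|x|\le Ct$. In that range $\js^{-b}\le Cd_\lambda^{-b}$. Since $\lambda\ne\mu$, we have $\int\jt^{1/2}\varsigma^{-2}ds\le C$. This settles the case $a=0$, and also the part $\tau\ge d_\mu/6$ of the case $a=\frac12$. For $\tau\le d_\mu/6$ we have $\varsigma\ge d_\mu/2$, so the integral of $\jtau^{-1/2}\jt^{1/2}\varsigma^{-2}$ over this part is at most $Cd_\mu^{-1/2}$.
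\end{proof}

\begin{cor}\label{quad}
Let $\cK$ be a diffusive kernel with speed $\lambda\in\cS$. Let $S=S'+S''$, where $|S'|_0\le\Omega^2$ and $|\dx S'|_0+|S''|_0\le\js^{-1/2}\Omega^2$. Then for every $j$,
\[
\int_0^t|\dx\cK(\tau)*S(s)|_j\,ds\le C\Omega,\qquad\int_0^t|\dx^2\cK(\tau)*S(s)|_j\,ds\le C\cD.
\]
\end{cor}

\begin{proof}
By \eqref{diffloc}, the first integrand is at most $C\jtau^{-1/2}\sg_\tau^\lambda*\Omega^2$. The second is at most $\jt^{-1/2}$ times this quantity, as one sees by moving one derivative onto $S'$ when $s\ge t/2$. Lemma \ref{coupling} with $a=b=\frac12$ gives
\[
\int_0^t\jtau^{-1/2}\sg_\tau^\lambda*\Omega^2ds\le C\jt^{1/2}(1+t+|x|)^{-1/2}\Omega.\qedhere
\]
\end{proof}

We shall use the classical estimate \cite{Ukai}
\[
\|\Dv^a\Gamma(f,g)\|_{\infty,2}\le C\sum_{a_1+a_2\le a}\|\Dv^{a_1}f\|_{\infty,3}\|\Dv^{a_2}g\|_{\infty,3},\qquad a=0,1.
\]
As $H^j(I_x)$ is an algebra for $j\ge1$, its proof also gives $|\Gamma(f,g)|_{j,2}\le C|f|_{j,3}|g|_{j,3}$. The Gagliardo-Nirenberg inequality in $v$, for functions with values in $H^j(I_x)$, gives
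\begin{equation}\label{GN}
|\Dv g|_{3,3}\le C|g|_{3,3}^{5/7}\|g\|_{H^8_3}^{2/7},\qquad|\Dv^2g|_{1,3}\le C|g|_{1,3}^{7/11}\|g\|_{H^8_3}^{4/11}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
\emph{Step 0: the a priori assumption.} The usual local theory \cite{Guo,Strain} gives a unique solution in $C([0,T];H^N_3)$. It can be continued as long as its $H^{N-1}_3$ norm stays small. The derivatives of order $N$ need not be small, because the energy inequalities are linear in the top-order energy.

On any such interval,
\begin{equation}\label{finite}
|(f_1,f_2)|_{3,3}+|(E,B)|_3\le C_T(1+|x|)^{-\gamma}.
\end{equation}
To see this, let $\Psi_n=(1+|x|)^{-\gamma}+1/n$, which is tempered uniformly in $n$. Let $X_n(t)<\infty$ be the supremum over $[0,t]\times\R$ of the left side of \eqref{finite} divided by $\Psi_n$. Then $|(S_1,S_2)|_{3,2}\le C\|U\|_{H^6_3}X_n\Psi_n$. Duhamel's formula, \eqref{crude} and Lemma \ref{ukai} give
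\[
X_n(t)\le C_T\Big(\delta_0+\int_0^tX_n\,ds\Big)+C\sup_{[0,T]}\|U\|_{H^6_3}\,X_n(t).
\]
We absorb the last term, apply Gronwall's lemma and let $n\to\infty$.

Now assume that on $[0,T]$
\begin{equation}\label{apriori}
\|U\|_{H^N_3}\le A\jt^\epsilon,\qquad|f_1|_{3,3}\le A\Omega,\qquad|P_1f_1|_{3,3}+|\dx f_1|_{2,3}\le A\jt^{-1/2}\Omega.
\end{equation}
Here $A=C_*\delta_0$ with $C_*$ large, and $\delta_0$ is so small that $A^2\le\delta_0$. The constants $C$ below do not depend on $C_*$ or $T$. By \eqref{finite} and $\gamma>1$, the best constant in \eqref{apriori} is continuous in $T$. So it suffices to recover \eqref{apriori} with $C\delta_0$ in place of $A$. By \eqref{GN},
\begin{equation}\label{vder}
|\Dv P_1f_1|_{3,3}\le CA\jt^{-2/3},\qquad|\Dv f_1|_{3,3}+|\Dv^2f_1|_{1,3}\le CA\jt^{-1/2}.
\end{equation}

\emph{Step 1: the electromagnetic part.} Let
\[
X=\sup_{[0,T]\times\R}\Phi^{-1}\Big[|f_2|_{3,3}+|(E,B)|_3+\jt^{1/2}\big(|f_2|_{2,3}+|E|_2+|\dx B|_1\big)\Big],
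\]
which is finite by \eqref{finite}. The operator $(v\times B)\cdot\Dv$ annihilates radial functions. So with $m=(f_1,v\chi_0)$ we can write $S_2=S_2'+S_2''$, where
\[
S_2'=-(v\times B)\cdot\Dv P_0f_1=(m\times B)\cdot v\chi_0,
\]
and every term of $S_2''$ contains $E$, $f_2$ or $\Dv P_1f_1$. By \eqref{apriori} and \eqref{vder},
\begin{equation}\label{S2}
\js^{1/2}|S_2|_{3,2}+\js|\dx S_2'|_1+\js^{2/3}|S_2''|_2\le CAX\Phi,\qquad|S_2|_{N-1}\le C\delta_0\js^{2\epsilon}.
\end{equation}
Since $(S_2,\chi_0)=0$, we have
\[
V(t)=\mathbb G(t)V_0+\int_0^t\mathbb G(\tau)(S_2(s),0,0)\,ds.
\]
We insert Lemma \ref{GV} and estimate the parts separately.

By \eqref{negl2}, the negligible part is at most $C(\delta_0+AX)\jt^{-1/2}\Phi$ in the norm $|\cdot|_3$. By \eqref{diffloc} and Lemma \ref{weights}(iii), the diffusive part is at most
\[
C\delta_0\Phi+CAX\Phi\int_0^t\jtau^{-1/2}\js^{-1/2}ds\le C(\delta_0+AX)\Phi.
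\]
In the components $f_2$, $E$ and $\dx B$, the kernel acting on the data has at least one derivative, and the kernel acting on the source has two. One of these two may be moved onto $S_2'$. So these components gain a factor $\jt^{-1/2}$, because
\[
\int_0^t\Big(\min\{\jtau^{-1}\js^{-1/2},\jtau^{-1/2}\js^{-1}\}+\jtau^{-1}\js^{-2/3}\Big)ds\le C\jt^{-1/2}.
\]

We estimate the light waves in $|\cdot|_j$, $j=2,3$, by \eqref{lightloc}. For the data take $\alpha=3-j$ if $|x|\ge2t$, and $\alpha=N-j$ otherwise. This gives the bound $C\delta_0\jt^{j-3}(1+t+|x|)^{-\gamma}$.

For the source, let $d=d_0(t,x)$ and recall that $n_{i1}\ge\frac12$. If $\tau\ge d^{1-\epsilon}$, take $\alpha=N-1-j$ and use the last bound of \eqref{S2}. These times contribute at most
\[
C\delta_0d^{4\epsilon-(1-\epsilon)(N-j-3/2)}\le C\delta_0d^{-(N-j-2)},
\]
and $N-j-2\ge\max\{\gamma,3\}+3-j$. If $\tau\le d^{1-\epsilon}$, take $\alpha=3-j$. By Lemma \ref{weights}(i),
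\[
\int e^{-c|x\mp\tau-y|}\Phi(s,y)\,dy\le C\Phi(t,x).
\]
So these times contribute at most
\[
CAX\Phi\int_0^{\min\{t,d\}}\jtau^{j-7/2}\js^{-1/2}d\tau\le CAX\Phi\times\begin{cases}\jt^{-1/2},&j=2,\\ \min\{1,(d/\jt)^{1/2}\},&j=3.\end{cases}
\]

Collecting the terms and using $\Phi\le C/d$, we obtain
\[
\Phi^{-1}|V|_3+\jt^{1/2}\Phi^{-1}\big(|(f_2,E)|_2+|\dx B|_1\big)+\jt^{3/4}|(f_2,E)|_3\le C(\delta_0+AX).
\]
Lemma \ref{ukai}, applied to \eqref{eq2}, replaces $|f_2|_j$ by $|f_2|_{j,3}$ in each of the three terms. Thus $X\le C\delta_0+CAX$. With \eqref{GN} and $\frac34\cdot\frac57-\epsilon>\frac12$, we conclude that
\begin{equation}\label{Vdone}
X\le C\delta_0,\qquad|(f_2,\Dv f_2)|_{3,3}+|\Dv^2f_2|_{1,3}\le CA\jt^{-1/2}.
\end{equation}

Next, differentiate \eqref{eq2} in $v$. By \eqref{kernel}, $\|\Dv K_1g\|_{\infty,2}\le C\|g\|_{\infty,3}$. Together with \eqref{vder} and \eqref{Vdone} this gives
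\[
\|(\dt+v_1\dx+\nu)\Dv f_2\|_{\infty,2}\le C\delta_0\jt^{-1/2}\Phi+CA\|\Dv f_2\|_{\infty,3}.
\]
Apply Lemma \ref{ukai} with $K_*=0$ and the weight $\jt^{-1/2}\Phi+1/n$, absorb the last term, and let $n\to\infty$. This completes the proof of \eqref{r1} and \eqref{r2} on $[0,T]$.

\emph{Step 2: closing the a priori assumption.} With $\rho=(f_2,\chi_0)$ and $J=(f_2,v\chi_0)$,
\[
P_0\cT f_2=(\rho E+J\times B)\cdot v\chi_0+\tfrac2{\sqrt6}(E\cdot J)\chi_4.
\]
The balance laws for the momentum and energy of the field turn this into $P_0\cT f_2=-\dt Z-\dx\tilde Z$. Here $Z$ is defined in \eqref{Z}, and
\[
\tilde Z=\big(\tfrac12(|E|^2+|B|^2)e_1-E_1E\big)\cdot v\chi_0+\tfrac2{\sqrt6}(E\times B)_1\chi_4.
\]
Hence $h=f_1+Z$ satisfies
\begin{equation}\label{heq}
\dt h-\bB h=\cN_1+\dx\cN_2,\qquad\cN_1=P_1S_1,\quad\cN_2=v_1Z-\tilde Z.
\end{equation}
By Step 1 and \eqref{apriori},
\begin{equation}\label{sources}
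\begin{gathered}
|\cT f_2|_{3,2}\le CA^2\js^{-1/2}\Phi,\qquad|\Gamma(f_1,f_1)|_{3,2}\le CA^2\Omega^2,\qquad|(Z,\cN_2)|_{3,3}\le CA^2\Phi^2,\\
\|\cT f_2\|_{\infty,2}+|\dx\Gamma(f_1,f_1)|_0+|\dx\cN_2|_0\le CA^2\js^{-1/2}\Omega^2.
\end{gathered}
\end{equation}
So Corollary \ref{quad} applies to $S_1$, $\cN_1$ and $\cN_2$, after division by $CA^2$. Put
\[
u_i=(h,\se_i),\qquad q_i=-(\cN_1,\ell_i)-(\cN_2,\se_i).
\]
Duhamel's formula for \eqref{heq} and Lemma \ref{GB} give
\begin{equation}\label{rep}
h(t)=\sum_i\Big(\sh_i(t)*u_i(0)-\int_0^t\dx\sh_i(\tau)*q_i(s)\,ds\Big)\se_i+h_R.
\end{equation}
The term $h_R$ is the sum of $\dx\cK_1*h(0)$, of $\int_0^t\dx^2(\cK_2*\cN_1+\cK_1*\cN_2)ds$, and of negligible contributions. By Lemma \ref{weights}(iii), Corollary \ref{quad} and \eqref{negl2},
\[
|h_R|_2\le C\delta_0\cD.
\]
By the same estimates the sum in \eqref{rep} is $O(\delta_0\Omega)$, and its $x$-derivatives are $O(\delta_0\cD)$. Thus $|f_1|_0\le C\delta_0\Omega$ and $|P_1f_1|_2+|\dx f_1|_1\le C\delta_0\cD$.

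For the third derivative we use \eqref{eq1} instead of \eqref{heq}. Up to a negligible operator, $\dx^3e^{\tau\bB}$ is the second derivative of a sum of diffusive kernels, and $|S_1|_3\le CA^2\cD$. Hence $|\dx^3f_1|_0\le C\delta_0\cD$.

Now apply Lemma \ref{ukai} with $j=2$ to the $x$-derivative of \eqref{eq1}, and to
\begin{equation}\label{micro}
(\dt-\bB)P_1f_1=\cN_1+P_0(v_1\dx P_1f_1)-P_1(v_1\dx P_0f_1).
\end{equation}
This gives
\begin{equation}\label{rough}
|P_1f_1|_{3,3}+|\dx f_1|_{2,3}\le C\delta_0\cD,\qquad|f_1|_{3,3}\le C\delta_0\Omega.
\end{equation}
Since $\int\Omega^2dx\le C\jt^{-1/2}$, the assumptions of Lemma \ref{energy} hold with $CA$ in place of $A$. So \eqref{apriori} holds with $C\delta_0$ in place of $A$, and the $H^{N-1}_3$ norm stays small. We fix $C_*>C$. The solution is then global, and the above estimates hold for all $t$. From now on $A\le C\delta_0$.

By \eqref{Vdone} and \eqref{rough}, the $v$-derivative of \eqref{micro} gives
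\[
\|(\dt+v_1\dx+\nu)\Dv P_1f_1\|_{\infty,2}\le C\delta_0\cD+C\delta_0\|\Dv P_1f_1\|_{\infty,3}.
\]
Arguing as at the end of Step 1, we obtain \eqref{r4}.

\emph{Step 3: convergence to the diffusion waves.} For $g=P_0g$ we have $\Gamma(g,g)=-\frac12L(g^2/\sqrt M)$, because $Q$ vanishes on Maxwellians. Thus $-(\Gamma(g,g),\ell_i)=\frac12(g^2/\sqrt M,P_1v_1\se_i)$. Also $-P_0\cN_2=\frac16|B|^2\chi_1$ when $E=0$. By \eqref{r2}, \eqref{sources} and \eqref{rough},
\begin{equation}\label{q}
q_i=Q_i+O(\delta_0^2\js^{-1/2}\Omega^2),
\end{equation}
where a computation of Gaussian moments gives, with $h_l=(h,\chi_l)$,
\[
\sum_iQ_i\se_i=\big(\tfrac23h_1^2-\tfrac13h_2^2-\tfrac13h_3^2+\tfrac16|B|^2\big)\chi_1+h_1h_2\chi_2+h_1h_3\chi_3+\tfrac53h_1h_4\chi_4.
\]
Here $h_1=(u_1-u_{-1})/\sqrt2$, $h_2=u_2$, $h_3=u_3$ and $h_4=(u_1+u_{-1})/\sqrt5-\sqrt{3/5}\,u_0$. Up to multiples of the mixed products $u_ju_l$ with $\lambda_j\ne\lambda_l$, we find
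\begin{equation}\label{Q}
Q_{\pm1}=b_{\pm1}u_{\pm1}^2\pm\tfrac{\sqrt2}{12}\big(|B|^2-2u_2^2-2u_3^2\big),\qquad Q_0=\tfrac1{\sqrt6}(u_{-1}^2-u_1^2),\qquad Q_2=Q_3=0.
\end{equation}
So $Q_i-b_iu_i^2$ consists of mixed products and of squares of quantities whose speed is not $\lambda_i$. From \eqref{heq} we also have the conservation laws
\begin{equation}\label{cons}
\dt u_i+\lambda_i\dx u_i+\dx J_i=0,\qquad J_i=(P_1f_1,v_1\se_i)-(\cN_2,\se_i)=O(\delta_0\cD).
\end{equation}

Let $\tilde u_i=u_i-\theta_i$ and $Y(T)=\max_i\sup_{[0,T]\times\R}|\tilde u_i|/\cR_{\lambda_i}$. By \eqref{finite} and \eqref{cons}, $Y$ is finite and continuous, and $Y(0)\le C\delta_0$. Fix $i$ and write $\lambda=\lambda_i$. Convolve Duhamel's formula for \eqref{burgers} with $\sh_i(0)$, and subtract the result from \eqref{rep}. Since $\sh_i(0)*\theta_i-\theta_i=O(\delta_0d_\lambda^{-2})$, we get
\begin{equation}\label{diff}
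\tilde u_i(t)=\sh_i(t)*\tilde u_i(0)-\int_0^t\dx\sh_i(\tau)*(q_i-b_i\theta_i^2)(s)\,ds+O(\delta_0\cD).
\end{equation}
The function $\tilde u_i(0)$ has mean zero. So the first term is $O(\delta_0d_\lambda^{-p})$ by Lemma \ref{weights}(iv). The source splits into three groups.

(a) \emph{The mixed products, the term $\tilde u_i^2$, and the error in \eqref{q}.} Expand $u_ju_l=(\theta_j+\tilde u_j)(\theta_l+\tilde u_l)$. By \eqref{elem} and \eqref{cross}, all these terms are bounded by $C(\delta_0+Y)^2\js^{1-p}\Omega^2$. Use Lemma \ref{coupling} with $a=\frac12$ and $b=p-\frac12\ge\frac p2$. Their contribution is at most
\[
C(\delta_0+Y)^2\Big(\jt^{1-p/2}d_\lambda^{-2}+\sum_{\mu\in\cS}d_\lambda^{1/2-p}d_\mu^{-1/2}\Big)\le C(\delta_0+Y)^2\cR_\lambda.
\]

(b) \emph{The term $\theta_i\tilde u_i$.} It is bounded by $C\delta_0Y\js^{(1-p)/2}d_\lambda^{-2}$. Lemma \ref{coupling} with $\mu=\lambda$, $a=\frac12$ and $b=\frac p2$ gives the contribution $C\delta_0Yd_\lambda^{-p}$.

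(c) \emph{The squares $\omega^2$, where $\omega$ is some $u_j$ or $B_l$ with speed $\mu\ne\lambda$.} By \eqref{cons} or \eqref{eq3}, $\omega$ satisfies an equation $\dt\omega+\mu\dx\omega=-\dx J_\omega$, with
\[
|\omega|\le C\delta_0\Omega,\qquad|J_\omega|+|\dx\omega|\le C\delta_0\js^{-1/2}\Omega.
\]
Let $s_0=\min\{t,\sqrt t\}$. By Lemma \ref{coupling} with $a=b=\frac12$, the interval $[0,s_0]$ contributes at most $C\delta_0^2\jt^{1/4}d_\lambda^{-2}\le C\delta_0^2d_\lambda^{-3/2}$. On $[s_0,t]$ we differentiate $\sh_i(\tau)*\omega^2(s)$ in $s$ and find
\begin{align*}
(\lambda-\mu)\int_{s_0}^t\dx\sh_i*\omega^2ds={}&\sh_i(0)*\omega^2(t)-\sh_i(t-s_0)*\omega^2(s_0)+A_i\int_{s_0}^t\dx^2\sh_i*\omega^2ds\\
&+2\int_{s_0}^t\dx\sh_i*(\omega J_\omega)\,ds-2\int_{s_0}^t\sh_i*(J_\omega\dx\omega)\,ds.
\end{align*}
The first term is $O(\delta_0^2\Omega^2)$. The second is $O(\delta_0^2d_\lambda^{-3/2})$ by \eqref{poisson}. The third is $O(\delta_0^2\cD)$ by Corollary \ref{quad}. The fourth is of type (a). The fifth is $O(\delta_0^2d_\lambda^{-3/2})$ by Lemma \ref{coupling} with $a=0$ and $b=\frac32$.

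By \eqref{elem} and \eqref{diff} we conclude that $Y\le C\delta_0+CY^2$. Hence $Y\le C\delta_0$ for all $T$. Since $f_1-\Theta=\sum\tilde u_i\se_i-Z+P_1f_1$, this proves the first bound in \eqref{r5}. It also proves \eqref{r3} for $|x|\le\cc t$. With \eqref{rough} we obtain
\begin{equation}\label{L1}
|f_1|_{2,3}\le C\delta_0\jt^{-1/2},\qquad\int|f_1|_{2,3}\,dx\le C\delta_0.
\end{equation}

\emph{Step 4: the magnetic profile.} By Step 1,
\[
B(t)=\sh_B(t)*B_0+\int_0^t\dx\cK_0^{31}(\tau)*S_2(s)\,ds+O(\delta_0\jt^{-1/2}\Phi),
\]
and $\jt^{-1/2}\Phi\le Cd_0^{-\gamma'}$. By Lemma \ref{weights}(iv), the first term is $\mathbf b\,\sh_B+O(\delta_0d_0^{-\gamma'})$. By \eqref{r2} and \eqref{r4}, $\|S_2''\|\le C\delta_0^2\js^{-1}\Phi$. Since $\cK_0^{31}\chi_1=0$ and $B_1=0$, we may replace $S_2'$ by $m_1\bO B\cdot v\chi_0$. Step 3 gives
\[
|m_1|\le C\delta_0\min\{\js^{-1/2},\,d_{\cc}^{1/2-p}+d_{-\cc}^{1/2-p}\}.
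\]
So by \eqref{cross} and $2p\ge1+\gamma'$,
\[
|m_1B|\le C\delta_0^2\big(\js^{1-p}d_0^{-2}+\js^{-1/2}d_0^{-\gamma}\big)\le C\delta_0^2\js^{-1/2}d_0^{-\gamma'}.
\]
The term $S_2''$ obeys the last bound as well. By Lemma \ref{weights}(iii) and $\gamma'<2$, the integral is $O(\delta_0^2d_0^{-\gamma'})$. This completes the proof of \eqref{r5}.

\emph{Step 5: outside the sound cone.} The weight $\Psi(t,x)=\Phi(t,(|x|-\cc t)_+)$ is tempered, and $\Phi_\lambda\le\Psi$ for $\lambda\in\cS$. Let $X'=\sup_{[0,T]\times\R}|f_1|_{2,3}/\Psi$, which is finite by \eqref{finite}. By \eqref{sources} and \eqref{L1},
\[
|(S_1,\cN_1)|_{2,2}+|\cN_2|_3\le C\delta_0\js^{-1/2}g,\qquad g:=|f_1|_{2,3}+\delta_0\Phi.
\]
Let $x\ge\cc t$ and $\lambda\in\cS$. On the part of $g(s)$ in $y\le\cc s$, use \eqref{L1} and Lemma \ref{weights}(ii) with $\Delta=x-\cc t$. On the other part, use $g\le(X'+\delta_0)\Phi_{\cc}$ and Lemma \ref{weights}(iii). Since $x-\lambda\tau-\cc s\ge x-\cc t\ge0$, this gives
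\[
\sg^\lambda_\tau*g(s)(x)\le C(\delta_0+X')\Psi(t,x).
\]
In Duhamel's formula for \eqref{heq}, every diffusive kernel acting on the source carries a derivative. With \eqref{negl2} and $\int_0^t\jtau^{-1/2}\js^{-1/2}ds\le C$, we get $|f_1|_2\le C\delta_0(1+X')\Psi$ for $x\ge\cc t$. The case $x\le-\cc t$ is symmetric, and for $|x|\le\cc t$ the same bound follows from \eqref{L1}. Lemma \ref{ukai} now gives $X'\le C\delta_0(1+X')$. So $X'\le C\delta_0$, which proves \eqref{r3} for $|x|\ge\cc t$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Let $\phi\in C_c^\infty(\R\setminus\cS)$ and $\phi^t(s,x)=\phi((x+\lambda_i(t-s))/t)$. By \eqref{cons},
\begin{equation}\label{test}
t\int\big[u_i(t,ty)-u_i(0,t(y-\lambda_i))\big]\phi(y)\,dy=\int_0^t\!\!\int J_i\,\dx\phi^t\,dx\,ds.
\end{equation}
We have $(P_1f_1,v_1\se_i)=(Lf_1,\ell_i)$. So \eqref{eq1} gives
\[
J_i=q_i+\partial_s(f_1,\ell_i)+\dx(v_1f_1,\ell_i).
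\]
By \eqref{L1} and an integration by parts, the last two terms contribute $O(t^{-1})$ to \eqref{test}.

By \eqref{q} and \eqref{r5}, $q_i$ differs by $O(\js^{-p/2})$ in $L^1_x$ from the expression \eqref{Q} evaluated at $u_j=\theta_j$ and $B=\mathbf b\,\sh_B$. That expression is a sum over $\mu\in\cS$ of functions with Gaussian decay at the scale $\js^{1/2}$ around $x=\mu s$. Their integrals have the form $k_{i,\mu}\js^{-1/2}$. For $\mu\ne\lambda_i$, the only coefficients which can be nonzero are
\[
k_{\pm1,0}=\pm\tfrac{\sqrt2}{12}\mathbf n_0,\qquad k_{0,\pm\cc}=\mp\tfrac1{\sqrt6}\mathbf n_\pm.
\]
The right side of \eqref{test} is therefore
\[
t^{-1/2}\sum_{\mu\in\cS}k_{i,\mu}\int_0^1s^{-1/2}\phi'(\lambda_i+(\mu-\lambda_i)s)\,ds+O(t^{-p/2}).
\]
The term $\mu=\lambda_i$ vanishes. For the others, an integration by parts shows that the integral equals
\[
\frac{\operatorname{sgn}(\mu-\lambda_i)}{2|\mu-\lambda_i|^{1/2}}\int_{\min\{\lambda_i,\mu\}}^{\max\{\lambda_i,\mu\}}|y-\lambda_i|^{-3/2}\phi(y)\,dy.
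\]
So the right side of \eqref{test} is $t^{-1/2}\int\psi_i\phi\,dy+O(t^{-p/2})$, with $p>1$. Finally, for $y$ in the support of $\phi$, both $Z(t,ty)$ and $Z(0,t(y-\lambda_i))$ are $O(t^{-2\gamma})$. We may therefore replace $u_i$ by $(f_1,\se_i)$ on the left side, and the theorem follows.
\end{proof}

\end{document}
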